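\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Vir}{\mathcal{V}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\Lh}{\widehat{\mathcal{L}}}
\newcommand{\Ho}{\mathrm{H}}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title[The Witt algebra is not globally rigid]
{A Short Proof that the Witt Algebra is Formally but not Globally Rigid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fialowski and Schlichenmaier showed that certain families of algebras of
Krichever-Novikov type deform the Witt algebra, and that the Witt algebra
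occurs in them only as the special fiber. We derive their theorem from
the fact that a unit in a graded integral domain is homogeneous. The
argument uses neither the geometry of curves nor an almost-grading, and
it treats smooth and singular fibers at once. The Virasoro algebra is
covered as well. We also shorten the known proof that both algebras are
infinitesimally and formally rigid.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

A finite-dimensional complex Lie algebra $\L$ with $\Ho^2(\L,\L)=0$ is
rigid: in any family through $\L$, the nearby members are isomorphic to
$\L$. In infinite dimension the same hypothesis still excludes non-trivial
formal deformations. But Fialowski and Schlichenmaier \cite{FS}
showed that it does not exclude non-trivial algebraic families. The
purpose of this article is to give a short and self-contained proof of
their result.

We begin with the algebras involved. The \emph{Witt algebra} $\W$ has a
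basis $l_n$, $n\in\Z$, with $[l_n,l_m]=(m-n)l_{n+m}$. The
\emph{Virasoro algebra} $\Vir$ has one more basis element $c$, which is
central, and the bracket
\begin{equation}\label{E:vir}
[l_n,l_m]=(m-n)l_{n+m}+\tfrac1{12}(m^3-m)\delta_{n,-m}\,c .
\end{equation}
The deformations in question depend on $p,q\in\C$ and are given by
\begin{equation}\label{E:struct}
[V_n,V_m]=
\begin{cases}
(m-n)V_{n+m},&n,m\text{ odd},\\
(m-n)\bigl(V_{n+m}+pV_{n+m-2}+qV_{n+m-4}\bigr),&n,m\text{ even},\\
(m-n)V_{n+m}+(m-n-1)pV_{n+m-2}\\
\qquad+(m-n-2)qV_{n+m-4},&n\text{ odd},\ m\text{ even}.
\end{cases}
\end{equation}
For generic $(p,q)$ this is the Krichever-Novikov algebra \cite{KN} of
vector fields on an elliptic curve with two punctures, see
\cite{Deck,SchlDeg}. The main theorem of \cite{FS}, which is
Theorem~\ref{T:families} below, extracts from \eqref{E:struct}
deformations of $\W$ over the affine line. In each of them the fibers
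over $t\ne0$ are isomorphic to each other, but not to $\W$.

The essential point is the last one. In \cite{FS} the structure equations
are taken from the geometric computation in \cite{SchlDeg}. An
isomorphism $\Phi$ from $\W$ is then excluded by comparing the highest and
lowest terms of $[\Phi(l_0),\Phi(l_n)]$. The lowest term depends on
parities and on whether $q=0$, and $n$ has to be chosen so that it does
not vanish. For smooth curves one can instead invoke the theory of
Grabowski and Siebert, which recovers a variety from its Lie algebra of
vector fields, see \cite{Gra,Sie,Wag}. For hyperelliptic curves with one
puncture, Billig and Futorny \cite[Thm.~5.3]{BF} exclude semisimple
elements by a degree argument.

Our argument is different. We realize \eqref{E:struct} by Laurent
series in $z^{-1}$, in such a way that the algebra is stable under
multiplication by $z^{2}$ and $z^{-2}$. An element $h$ playing the role of
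$l_0$ then produces a graded integral domain in which $z^2$ is a unit.
Units are homogeneous, so $h$ is a constant. But the algebra contains a
non-zero constant only if $p=q=0$.

Several ingredients have appeared before. The description of such vector
fields by a square root is standard, see \cite[Example~1]{CGLZ}, and
Guerrini \cite{Guer} showed that deformations of this kind become trivial
after completion. Ratios of vector fields are a main tool of Buzaglo
\cite{Buz} and of Buzaglo and Ingalls \cite{BI}. In \cite{CGLZ} units are
used to compare coordinate rings, once a reconstruction theorem has
reduced the problem to these rings. Here no such reduction is needed.

\medskip
Section~\ref{S:theory} fixes the notions of deformation.

\medskip
In Section~\ref{S:rigid} we prove $\Ho^2(\W,\W)=\Ho^2(\Vir,\Vir)=0$, with
no continuity assumption on the cochains. This theorem is due to
Fialowski. The density argument offered in \cite{FS} applies only to
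continuous cochains, as explained in \cite{Schl}. Algebraic proofs were
published by Fialowski \cite{Fia} and Schlichenmaier \cite{Schl}. We keep
the plan and, up to a reflection, the normalization of \cite{Schl}, but
replace its level-by-level recursions with one lemma on operators.

\medskip
Section~\ref{S:families} does not depend on Section~\ref{S:rigid}. The
whole proof of the main theorem is contained in
Sections~\ref{SS:model} and~\ref{SS:main}. Afterwards we read off a formal
trivialization of the families and pass to the Virasoro algebra.

\section{Deformations and cohomology}\label{S:theory}

We use the terminology of \cite{FS}, over the field $\C$.

A \emph{global deformation} of a Lie algebra $\L$ over the affine line is a
Lie $\C[t]$-algebra structure on $\C[t]\otimes\L$ which gives back $\L$ at
$t=0$. Its \emph{fibers} are obtained by giving $t$ a complex value.
A \emph{formal deformation} is defined in the same way on the completed
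tensor product $A\widehat\otimes\L$. Here $A$ is a complete local algebra
with maximal ideal $\mathfrak m$, such that $A/\mathfrak m=\C$ and
$\dim\mathfrak m^k/\mathfrak m^{k+1}<\infty$ for all $k$. It is
\emph{infinitesimal} if $\mathfrak m^2=0$.

Two deformations are \emph{equivalent} if there is an isomorphism between
them, over the base, which induces the identity on $\L$. We call $\L$
globally, formally or infinitesimally \emph{rigid} if every deformation of
that kind is equivalent to the constant one. In particular, one fiber not
isomorphic to $\L$ is enough to disprove global rigidity.

For an alternating bilinear map $\omega:\L\times\L\to\L$ let $\omega_x$ be
the operator $\omega(x,\cdot)$. In this notation $\omega$ is a
\emph{cocycle} if
\begin{equation}\label{E:cocycle}
\omega_{[x,y]}+\ad\omega(x,y)=[\ad x,\omega_y]+[\omega_x,\ad y]
\qquad\text{for all }x,y\in\L .
\end{equation}
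The \emph{coboundary} of a linear map $\Phi:\L\to\L$ is
\[
(d_1\Phi)(x,y)=\Phi([x,y])-[\Phi(x),y]-[x,\Phi(y)],
\]
and $\Ho^2(\L,\L)$ is the space of cocycles modulo coboundaries.

If $\Ho^2(\L,\L)=0$, then $\L$ is infinitesimally and formally rigid, by
the standard argument of Gerstenhaber \cite{Ger}. Indeed, if a bracket is
constant modulo $\mathfrak m^k$, its next term is a cocycle with values in
$(\mathfrak m^k/\mathfrak m^{k+1})\otimes\L$. This term is removed by an
automorphism of the module $A\widehat\otimes\L$ congruent to the identity
modulo $\mathfrak m^k$, and the product of these automorphisms converges.

\section{Vanishing of the second cohomology}\label{S:rigid}

\subsection{Preliminaries}
Both $\W$ and $\Vir$ are graded by the eigenvalues of $\ad l_0$, and both
are generated by $l_{\pm1},l_{\pm2}$. Every cocycle is a pointwise finite
sum of homogeneous cocycles. If $\omega$ has degree $k$, then
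\eqref{E:cocycle} with $x=l_0$ reads
\begin{equation}\label{E:degree}
k\,\omega=-d_1(\omega_{l_0}).
\end{equation}
Dividing by $k$ and summing over $k\neq0$, we see that every cocycle is
cohomologous to its component of degree zero (compare
\cite[Thm.~1.5.2]{Fuks}). So from now on $\omega$ has degree zero, and
\eqref{E:degree} says that $\omega_{l_0}$ is a derivation.

Put $N=\{x\mid\omega_x=0\}$. By \eqref{E:cocycle},
\begin{equation}\label{E:N}
\omega_{[x,y]}=[\ad x,\omega_y]\qquad\text{for }x\in N.
\end{equation}
Hence $N$ is a subalgebra, and $\omega=0$ as soon as
$l_{\pm1},l_{\pm2}\in N$.

\begin{lemma}\label{L:op}
Let $T:\W\to\W$ be a linear map of degree $k\ge0$ which commutes with
$E=\ad l_{-1}$ and kills $l_{-1}$.
\newline
(a) If $Tl_{-2}=0$, then $T=0$.
\newline
(b) If $k\ge1$, then $T$ has finite rank.
\end{lemma}
\begin{proof}
We have $El_n=(n+1)l_{n-1}$, so $\ker E=\C l_{-1}$. For $n\ge0$ the
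relation $ETl_n=(n+1)Tl_{n-1}$ gives $Tl_n=0$ by induction, because
$Tl_n$ has degree $n+k\ge0$. For $j\ge0$ the element $l_{-2-j}$ is a
multiple of $E^jl_{-2}$. Hence the image of $T$ is spanned by the elements
$E^jTl_{-2}$. This proves (a). It also proves (b), since
$Tl_{-2}\in\C l_{k-2}$ and $E^kl_{k-2}=0$ for $k\ge1$.
\end{proof}

\begin{corollary}\label{C:der}
A derivation $T$ of $\W$ of degree zero is a multiple of $\ad l_0$.
\end{corollary}
\begin{proof}
Subtracting such a multiple, we may assume $Tl_{-1}=0$. Then $T$ commutes
with $E$, and $Tl_1=0$ by the preceding proof. Hence
$[l_1,Tl_{-2}]=-3Tl_{-1}=0$. So $Tl_{-2}=0$, and (a) applies.
\end{proof}

\subsection{The Witt and Virasoro algebras}

\begin{theorem}\label{T:rigid}
We have $\Ho^2(\W,\W)=0$ and $\Ho^2(\Vir,\Vir)=0$. Consequently $\W$ and
$\Vir$ are infinitesimally and formally rigid.
\end{theorem}
\begin{proof}
We begin with $\W$. If $\Phi(l_n)=b_nl_n$ and $b_{-1}=0$, then
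\begin{align*}
(d_1\Phi)(l_{-1},l_m)&=(m+1)(b_{m-1}-b_m)\,l_{m-1},\\
(d_1\Phi)(l_1,l_{-2})&=3(b_1+b_{-2})\,l_{-1}.
\end{align*}
Choose first $b_0,b_1,\dots$, then $b_{-2}$, then $b_{-3},b_{-4},\dots$ so
that these values agree with those of $\omega$. After subtracting
$d_1\Phi$ we have $l_{-1}\in N$ and $\omega(l_1,l_{-2})=0$. In particular
every $\omega_y$ kills $l_{-1}$.

Corollary~\ref{C:der} now gives $\omega_{l_0}=0$. By \eqref{E:N} the
operator $\omega_{l_1}$ commutes with $E$, so it vanishes by
Lemma~\ref{L:op}(a). By \eqref{E:N} again $\omega_{l_2}$ commutes with $E$,
so it has finite rank by (b). The condition $l_{-1},l_0,l_1\in N$ is
invariant under the automorphism $l_n\mapsto-l_{-n}$, hence
$\omega_{l_{-2}}$ has finite rank too.

Now \eqref{E:cocycle} with $x=l_2$, $y=l_{-2}$ shows that
$\ad\omega(l_2,l_{-2})$ has finite rank. As it is a multiple of
$\ad l_0$, we get $\omega(l_2,l_{-2})=0$. Then $\omega_{l_2}=0$ by (a), and
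$\omega_{l_{-2}}=0$ by symmetry. Hence $\omega=0$.

We turn to $\Vir$. By \eqref{E:cocycle} with $x=c$, the operator $\omega_c$
is a derivation. It kills $c$, so by Corollary~\ref{C:der} some
$\omega_c-\lambda\ad l_0$ takes values in $\C c$. A derivation with central
values vanishes on $[\Vir,\Vir]=\Vir$, so $\omega_c=\lambda\ad l_0$. Adding
$d_1\Phi$ with $\Phi(c)=\lambda l_0$ and $\Phi(l_n)=0$, we obtain
$\omega_c=0$.

Now $\omega$ induces a cocycle of $\W=\Vir/\C c$. By the first part this is
the coboundary of a map of degree zero. Extend that map to $\Vir$ by
$c\mapsto0$ and subtract its coboundary. Then $\omega$ takes values in
$\C c$. Having degree zero, it vanishes on all pairs of basis elements
other than $(l_{-n},l_n)$.

Finally, $[l_{-1},l_1]=2l_0$ and $[l_{-2},l_2]=4l_0+\frac12c$ are linearly
independent. So there is a map $\Phi:\Vir\to\C c$ of degree zero with
$\Phi([l_{-n},l_n])=\omega(l_{-n},l_n)$ for $n=1,2$. After subtracting
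$d_1\Phi$ we have $l_{\pm1},l_{\pm2}\in N$, and so $\omega=0$.
\end{proof}

\section{The families of Krichever-Novikov type}\label{S:families}

\subsection{A realization by Laurent series}\label{SS:model}
Let $K=\C((z^{-1}))$ be the field of formal Laurent series in $z^{-1}$, and
let $D=z\frac{d}{dz}$. Identifying $f\in K$ with the vector field $fD$, we
make $K$ a Lie algebra with
\[
[f,g]=f\,Dg-g\,Df .
\]
For $p,q\in\C$ put
\[
P=1+pz^{-2}+qz^{-4},\qquad r=\sqrt P=1+\tfrac p2z^{-2}+\cdots\in\C[[z^{-2}]],
\]
and define
\begin{equation}\label{E:V}
V_n=z^nr\quad(n\text{ odd}),\qquad V_n=z^nP\quad(n\text{ even}).
\end{equation}
The $V_n$ are linearly independent, since $V_n$ has leading term $z^n$.
Their span $\L^{p,q}$ is stable under multiplication by $z^{\pm2}$, because
$z^{\pm2}V_n=V_{n\pm2}$.

\begin{proposition}\label{P:model}
The space $\L^{p,q}$ is a Lie subalgebra of $K$ with the structure
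equations \eqref{E:struct}. For $t\neq0$ it is isomorphic to
$\L^{tp,\,t^2q}$.
\end{proposition}
\begin{proof}
From $r\,Dr=\frac12DP$ we get, for $a,b\in\{1,2\}$,
\[
[z^nr^a,z^mr^b]=z^{n+m}r^{a+b-2}\Bigl((m-n)P+\tfrac{b-a}2\,DP\Bigr).
\]
As $\frac12DP=-pz^{-2}-2qz^{-4}$, the cases $(a,b)=(1,1),(2,2),(1,2)$ are
the three cases of \eqref{E:struct}. The substitution
$z\mapsto z/\sqrt t$ is an automorphism of $K$ commuting with $D$, and it
carries $\L^{p,q}$ onto $\L^{tp,\,t^2q}$.
\end{proof}

\subsection{The main theorem}\label{SS:main}

\begin{proposition}\label{P:noniso}
If $\L^{p,q}$ is isomorphic to $\W$, then $p=q=0$.
\end{proposition}
\begin{proof}
Let $h\in\L^{p,q}$ correspond to $l_0$. Consider the derivation
$\delta=hD$ of the field $K$. Its eigenspaces for integer eigenvalues form
a $\Z$-graded integral domain
\[
R=\bigoplus_{n\in\Z}\ker(\delta-n)\subset K .
\]
We have $[h,fh]=(\delta f)\,h$ for all $f\in K$. Since $\L^{p,q}$ is
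spanned by eigenvectors of $\ad h$ with integer eigenvalues, it follows
that $\L^{p,q}\subset Rh$. But $z^2h$ and $z^{-2}h$ lie in $\L^{p,q}$, so
$z^2$ is a unit of $R$.

A unit of a $\Z$-graded domain is homogeneous, as one sees from the highest
and lowest components of $uu^{-1}=1$. Therefore $2hz^2=\delta(z^2)=kz^2$
for some $k\in\Z$. So $h$ is a non-zero constant, and $1\in\L^{p,q}$.

Write $1=\sum a_nV_n$ and keep only the even powers of $z$. This gives
$1=P\sum_{n\text{ even}}a_nz^n$. Thus $P$ is a unit of $\C[z,z^{-1}]$, hence
a monomial, and $p=q=0$.
\end{proof}

The one-parameter families of \cite{FS} are indexed by
$s\in\C\cup\{\infty\}$. The family $\W^{(s)}_t$ is given by
\eqref{E:struct} with
\begin{equation}\label{E:lines}
(p,q)=
\begin{cases}
\bigl(3t,\ (1-s)(2+s)\,t^2\bigr),&s\in\C,\\
\bigl(0,\ -t^2\bigr),&s=\infty.
\end{cases}
\end{equation}

\begin{theorem}[Fialowski and Schlichenmaier]\label{T:families}
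For every $s\in\C\cup\{\infty\}$, the family $\W^{(s)}_t$ is a global
deformation of $\W$ over the affine line. Its fiber at $t=0$ is $\W$. The
fibers at $t\ne0$ are isomorphic to each other, and none of them is
isomorphic to $\W$. In particular, $\W$ is not globally rigid.
\end{theorem}
\begin{proof}
The structure constants are polynomials in $t$, and at $t=0$ they are those
of $\W$. By Proposition~\ref{P:model} the Jacobi identity holds for every
value of $t$, hence over $\C[t]$. By the same proposition each fiber at
$t\neq0$ is isomorphic to the fiber at $t=1$. There $(p,q)\ne(0,0)$, so
Proposition~\ref{P:noniso} applies.
\end{proof}

\begin{remark}
The link with elliptic curves, which was not needed above, is as follows.
Let $e_1+e_2+e_3=0$, $p=3e_1$ and $q=(e_1-e_2)(e_1-e_3)$. Then
$X=e_1+z^2$ and $Y=2z^3r$ satisfy $Y^2=4(X-e_1)(X-e_2)(X-e_3)$, and
\[
V_{2k+1}D=(X-e_1)^kY\frac d{dX},\qquad
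V_{2k}D=\tfrac12(X-e_1)^{k-2}Y^2\frac d{dX}.
\]
So \eqref{E:V} is the expansion at infinity of the basis used in
\cite{SchlDeg,FS}. The curves \eqref{E:lines} correspond to the lines
$e_2=se_1$ and $e_1=0$.
\end{remark}

\subsection{The formal trivialization}
For the families above, formal triviality can be seen without cohomology.
Insert \eqref{E:lines} and regard $t$ as a formal variable. Then $P$ and
$r$ lie in $\C[z^{-2}][[t]]$ and are congruent to $1$ modulo $t$. Identify
$\W$ with $\C[z,z^{-1}]$ by $l_n=z^n$. The map $l_n\mapsto V_n$ extends to a
$\C[[t]]$-linear automorphism of $\W[[t]]$ which is the identity modulo
$t$. By the computation in Proposition~\ref{P:model}, it carries the
deformed bracket to the constant one.

\subsection{Central extensions}
For $f,g\in K$ let $\gamma(f,g)$ be the constant term of
$\frac1{12}f\,(D^3-D)g$. On monomials this is the cocycle in
\eqref{E:vir}. Skew-symmetry and the cocycle identity involve only finitely
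many coefficients of any given arguments, so they hold on all of $K$. Let
$\Lh^{p,q}=\L^{p,q}\oplus\C c$ be the central extension defined by
$\gamma$. Up to sign and a coboundary, $\gamma$ is the cocycle of
\cite{FS}, computed as a residue at infinity.

\begin{corollary}
For every $s\in\C\cup\{\infty\}$, the algebras $\Lh^{p,q}$ with $(p,q)$ as
in \eqref{E:lines} form a global deformation of $\Vir$ over the affine
line. The fibers at $t\ne0$ are isomorphic to each other, and none of them
is isomorphic to $\Vir$.
\end{corollary}
\begin{proof}
The coefficients of $r$ are polynomials in $p$ and $q$, hence so is
$\gamma(V_n,V_m)$. For $p=q=0$ we recover \eqref{E:vir}. The substitution
$z\mapsto z/\sqrt t$ preserves $\gamma$, so the fibers at $t\neq0$ are
isomorphic. The center of $\Vir$ is one-dimensional. An isomorphism
$\Lh^{p,q}\cong\Vir$ would therefore map $\C c$ onto it and induce an
isomorphism $\L^{p,q}\cong\W$. By Proposition~\ref{P:noniso} this forces
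$t=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF} Y. Billig, V. Futorny,
\emph{Lie algebras of vector fields on smooth affine varieties},
arXiv:1705.05900.

\bibitem{Buz} L. Buzaglo,
\emph{Enveloping algebras of Krichever-Novikov algebras are not
noetherian}, arXiv:2112.08828.

\bibitem{BI} L. Buzaglo, C. Ingalls,
\emph{Lie subalgebras of vector fields on curves}, arXiv:2606.21748.

\bibitem{CGLZ} B. Cox, X. Guo, R. Lu, K. Zhao,
\emph{Simple superelliptic Lie algebras}, arXiv:1412.7777.

\bibitem{Deck} T. Deck,
\emph{Deformations from Virasoro to Krichever-Novikov algebras},
Phys. Lett. B \textbf{251} (1990), 535--540.

\bibitem{Fia} A. Fialowski,
\emph{Formal rigidity of the Witt and Virasoro algebra},
J. Math. Phys. \textbf{53} (2012), 073501; arXiv:1202.3132.

\bibitem{FS} A. Fialowski, M. Schlichenmaier,
\emph{Global deformations of the Witt algebra of Krichever-Novikov type},
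Commun. Contemp. Math. \textbf{5} (2003), 921--945; arXiv:math/0206114.

\bibitem{Fuks} D. B. Fuks,
\emph{Cohomology of Infinite-Dimensional Lie Algebras},
Consultants Bureau, New York, 1986.

\bibitem{Ger} M. Gerstenhaber,
\emph{On the deformation of rings and algebras},
Ann. of Math. \textbf{79} (1964), 59--103.

\bibitem{Gra} J. Grabowski,
\emph{Isomorphisms and ideals of the Lie algebras of vector fields},
Invent. Math. \textbf{50} (1978), 13--33.

\bibitem{Guer} L. Guerrini,
\emph{Formal and analytic deformations of the Witt algebra},
Lett. Math. Phys. \textbf{46} (1998), 121--129.

\bibitem{KN} I. M. Krichever, S. P. Novikov,
\emph{Algebras of Virasoro type, Riemann surfaces and structures of the
theory of solitons}, Funct. Anal. Appl. \textbf{21} (1987), 126--142.

\bibitem{SchlDeg} M. Schlichenmaier,
\emph{Degenerations of generalized Krichever-Novikov algebras on tori},
J. Math. Phys. \textbf{34} (1993), 3809--3824.

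\bibitem{Schl} M. Schlichenmaier,
\emph{An elementary proof of the vanishing of the second cohomology of the
Witt and Virasoro algebra with values in the adjoint module},
Forum Math. \textbf{26} (2014), 913--929; arXiv:1111.6625.

\bibitem{Sie} T. Siebert,
\emph{Lie algebras of derivations and affine algebraic geometry over fields
of characteristic $0$}, Math. Ann. \textbf{305} (1996), 271--286.

\bibitem{Wag} F. Wagemann,
\emph{Deformations of Lie algebras of vector fields arising from families
of schemes}, arXiv:0707.4054.

\end{thebibliography}
\end{document}
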